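\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}^2}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\DeclareMathOperator{\Arg}{Arg}

\begin{document}

\title{Trefoil Probabilities and the Mean Value Property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Geisz, Peterson, and Shonkwiler proved that the hexagon through six independent uniform points of the unit sphere is a trefoil with probability $\frac{1}{16\pi^2}$. We give a short, self-contained proof. Counting sign changes in the affine dependences of the six points reduces the problem to chords piercing triangles, and then to two second moments associated with a random cross-ratio. The mean value property of holomorphic functions expresses both moments through the mean squared angle of a random triangle. That quantity cancels, so it never has to be computed. What remains is the variance of an exponential random variable.
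\end{abstract}

\maketitle

\section{Introduction}

Draw $x_1,\dots,x_6$ independently from the uniform distribution on the unit sphere $\Sph\subset\R^3$, and join them by chords in cyclic order. How likely is the resulting hexagon to be knotted?

This is the first nontrivial case of a random jump model of knots; see Even-Zohar's survey~\cite{EZ} for background. Geisz, Peterson, and Shonkwiler recently found the exact answer, and the purpose of this paper is to give a simpler proof of their theorem.

\begin{thm}[Geisz--Peterson--Shonkwiler~\cite{GPS}]\label{thm:main}
The hexagon $x_1x_2\cdots x_6$ is a trefoil, of either handedness, with probability
\[
p=\frac{1}{16\pi^2},
\]
and it is an unknot with probability $1-p$.
\end{thm}

The proof in~\cite{GPS} first relates knotting to the convex hull, using the Bowen--Fisk enumeration of triangulated spheres~\cite{BF} and Calvo's characterization of hexagonal trefoils~\cite{Calvo}. Following Pahl~\cite{Pahl}, it then passes to the mean squared probability content of a random planar triangle. Stokes' theorem turns this into a fourfold integral involving arctangents, which is evaluated by the Blaschke--Petkantschin formula and two further changes of variables.

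Our strategy is to write $p$ as a difference in which the hard part cancels. Identify $\Sph$ with $\mathbb{C}\cup\{\infty\}$ by stereographic projection from the north pole. For independent uniform points $a,b,d,e$, put
\begin{equation}\label{eq:def}
\theta(a,b;d,e)=\Arg\frac{(a-e)(b-d)}{(b-e)(a-d)}\in(-\pi,\pi),
\qquad
\tau(a,b;d)=\E_e[\theta(a,b;d,e)],
\end{equation}
where $\E_e$ averages over $e$ alone. The cross-ratio is real only when the four points lie on a circle, so $\theta$ is defined almost surely. In Sections~\ref{sec:knots} and~\ref{sec:cross} we show, by counting and symmetry, that $8\pi^2p=\E[\theta^2]-5\,\E[\tau^2]$. Theorem~\ref{thm:main} is therefore a consequence of the following identity.

\begin{thm}\label{thm:moments}
$\E[\theta^2]-5\,\E[\tau^2]=\frac12$.
\end{thm}

We prove this in Section~\ref{sec:calculation}. The main observation is that the logarithm of the cross-ratio is a holomorphic function of $e$ on each of the two caps bounded by the circle through $a,b,d$. Its moments can thus be read off at the centers of the caps. If $\gamma$ is an angle of the flat triangle $abd$ in $\R^3$, this leads to $\E[\theta^2]=\E[\gamma^2]+\frac12$ and $5\,\E[\tau^2]=\E[\gamma^2]$. The only integrals to be evaluated are the variance of the exponential distribution and the second moment of the density $\frac34(1-h^2)$.

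The other two theorems of~\cite{GPS} follow in a few lines.

\begin{cor}[\cite{GPS}]\label{cor:hull}
The convex hull of $x_1,\dots,x_6$ has the combinatorial type of the regular octahedron with probability $\frac{15}{4\pi^2}$. If $p_k$ is the probability that five independent points of the plane with density $\frac{1}{\pi(1+x^2+y^2)^2}$ have a $k$-gon as their convex hull, then $p_3=p_5=\frac13-\frac{5}{4\pi^2}$ and $p_4=\frac13+\frac{5}{2\pi^2}$.
\end{cor}

We prove every step, but several ideas come from earlier work. From Pahl and~\cite{GPS} we keep the projection from a vertex and the reduction to the probability called $r$ below. The reflection argument that removes the mixed terms in $r$ is also from~\cite{GPS}. The counts of trefoils in Section~\ref{sec:knots} appear in~\cite{GPS}, uniqueness being due to Huh and Jeon~\cite{HJ}. We obtain them from a Gale diagram~\cite[Lecture~6]{Ziegler}, by rotating an affine dependence as Bogdanov and Matushkin~\cite{BM} do to find linked triangles; Ram\'irez Alfons\'in~\cite{RA} earlier used such sign patterns to detect trefoils. Finally, Lemma~\ref{lem:shape} is a form of the independence of shape and size described by Akopyan, Edelsbrunner, and Nikitenko~\cite{AEN}.

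\section{Knots and piercings}\label{sec:knots}

In this section we express $p$ through the chances that one or two chords pass through a triangle. Fix $x_1,\dots,x_6\in\Sph$ with no four coplanar, as holds almost surely, and name chords and triangles by the indices of their vertices. A chord \emph{pierces} a triangle if the two meet and have no common vertex.

The affine dependences of the six points form a plane
\[
V=\Big\{\lambda\in\R^6:\ \sum\lambda_j=0,\ \sum\lambda_jx_j=0\Big\}.
\]
A nonzero $\lambda\in V$ has at most one zero coordinate, since no four points are coplanar. It has at least two coordinates of each sign, since no point of a sphere is a convex combination of other points of the sphere. Piercings correspond to rays of $V$ with three positive coordinates (the triangle), two negative coordinates (the chord), and one zero. Each line $\lambda_j=0$ contains exactly one such ray, so \emph{any five of the points carry exactly one piercing}.

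These six distinct lines cut $V$ into twelve sectors. Label each sector by the set $\{j:\lambda_j>0\}$, which determines it. Adjacent labels differ in one index and opposite labels are complementary. Hence every second label has size $3$, and the sizes of the others are $k_1,k_2,k_3,6-k_1,6-k_2,6-k_3$ with each $k_j\in\{2,4\}$. Up to rotation, this sequence is
\[
(4,4,4,2,2,2)\qquad\text{or}\qquad(4,2,4,2,4,2).
\]
Call the configuration \emph{irregular} in the first case and \emph{regular} in the second. The piercings of a triangle $T$ correspond to the rays between a sector labeled $T$ and a sector whose label has size $4$.

An \emph{ear} of a polygon is a triangle spanned by three consecutive vertices. If a hexagon through our points has an unpierced ear, we can slide it across that ear to get a pentagon. The five remaining points carry only one piercing, so we can go on to a quadrilateral and then to a triangle. Thus \emph{all six ears of a knotted hexagon are pierced}.

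\begin{prop}\label{prop:irregular}
In an irregular configuration, two triangles are pierced twice, two are pierced once, and no others are pierced. All $60$ hexagons through the six points are unknots.
\end{prop}

\begin{proof}
The first statement is read off from the sequence $(4,4,4,2,2,2)$. Four triangles cannot include all six ears of a hexagon.
\end{proof}

\begin{prop}\label{prop:regular}
In a regular configuration, no triangle is pierced twice. Exactly one of the $60$ hexagons is knotted, and it is a trefoil.
\end{prop}

\begin{proof}
Make a half-turn in $V$, starting from a label of size $2$. Two indices enter the label, then two leave, then two enter, and each index changes exactly once. So we can renumber the points to make the twelve labels
\[
12,\ 123,\ 1234,\ 234,\ 34,\ 345,\ 3456,\ 456,\ 56,\ 561,\ 5612,\ 612.
\]
The complete list of piercings is then
\[
56\text{ pierces }123\text{ and }234,\qquad
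12\text{ pierces }345\text{ and }456,\qquad
34\text{ pierces }561\text{ and }612.
\]
These six triangles are the ears of $K=123456$. A hexagon is determined by its ears, since its sides are the chords lying in two of them. Hence no other hexagon is knotted.

To identify $K$, project it from $x_6$, and let $y_j$ be the image of $x_j$. Cutting off a tiny corner of $K$ at $x_6$, we get as a diagram the pentagon $y_1\cdots y_5$, in which the strand $y_5y_1$ passes over everything it meets. A chord $ij$ passes in front of a chord $kl$ exactly when $ij$ pierces $kl6$. By the list, there are three crossings:
\[
A:\ y_3y_4\text{ over }y_1y_2,\qquad
B:\ y_1y_2\text{ over }y_4y_5,\qquad
C:\ y_5y_1\text{ over }y_3y_4.
\]
Because of $C$, the line $y_3y_4$ separates $y_1$ from $y_5$, and hence from $B$. So $A$ precedes $B$ on $y_1y_2$. Since $56$ pierces $123$, the point $y_5$, and hence $C$, lies inside the triangle $y_1y_2y_3$. The segment $y_3y_4$ leaves this triangle at $A$, so $C$ precedes $A$ on $y_3y_4$. Starting from $y_1$, we therefore meet $A,B,C,A,B,C$, passing alternately under and over. This is the standard diagram of a trefoil.
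\end{proof}

From now on, $a,b,c,d,e,f$ are independent uniform points of $\Sph$. Let
\[
s=\Prob[de\text{ pierces }abc],\qquad r=\Prob[de\text{ and }df\text{ both pierce }abc],
\]
and let $q$ be the probability that six random points form a regular configuration.

Five points split into a chord and a triangle in ten ways, exactly one of which is a piercing, so $s=\frac1{10}$. The $60$ hexagons are equally likely to be knotted, so $60p=q$. There are $20\cdot3$ ways to choose a triangle and two chords on the other three points, so counting twice-pierced triangles gives $60r=2(1-q)$. Eliminating $q$ yields
\begin{equation}\label{eq:count}
6p=s-3r.
\end{equation}

\section{Calculating \texorpdfstring{$p$}{p} with cross-ratios}\label{sec:cross}

We next write $s$ and $r$ in terms of the bounded functions $\theta$ and $\tau$. From~\eqref{eq:def},
\begin{equation}\label{eq:sym}
\theta(a,b;d,e)=\theta(d,e;a,b)=-\theta(b,a;d,e).
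\end{equation}
Rotations of the sphere are M\"obius transformations, so they preserve $\theta$. Reflections of the sphere and inversions in circles conjugate the cross-ratio, so they change the sign of $\theta$.

\begin{lem}\label{lem:reduction}
$8\pi^2p=\E[\theta^2]-5\,\E[\tau^2]$.
\end{lem}

\begin{proof}
Consider
\[
W(e)=\theta(a,b;d,e)+\theta(b,c;d,e)+\theta(c,a;d,e).
\]
Rotate $d$ to the north pole, so that $d=\infty$. The three terms become the signed angles subtended at $e$ by the sides of the triangle $abc$ in $\mathbb{C}$. Their sum is $0$ if $e$ is outside this triangle and $\pm2\pi$ if $e$ is inside, with a sign that does not depend on $e$. As we are projecting from $d$, the second case occurs exactly when the chord $de$ pierces the triangle $abc$ in $\R^3$. Hence
\[
4\pi^2s=\E[W(e)^2]\qquad\text{and}\qquad 4\pi^2r=\E[W(e)W(f)].
\]

Given $b,d,e$, the terms $\theta(a,b;d,e)$ and $\theta(b,c;d,e)$ are independent. By~\eqref{eq:sym}, their conditional means are $-\tau(d,e;b)$ and $\tau(d,e;b)$. The other mixed products are obtained by cycling $a,b,c$, so
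\[
4\pi^2s=3\,\E[\theta^2]-6\,\E[\tau^2].
\]

Given $b,d$, the variables $\tau(a,b;d)$ and $\tau(b,c;d)$ are independent. Reflection in the plane through $b$, $d$, and the center of the sphere shows that their conditional means are zero. Averaging first over $e$ and $f$, we get
\[
4\pi^2r=\E\big[(\tau(a,b;d)+\tau(b,c;d)+\tau(c,a;d))^2\big]=3\,\E[\tau^2].
\]
Now substitute both expressions into~\eqref{eq:count}.
\end{proof}

\section{Calculation of \texorpdfstring{$\E[\theta^2]-5\,\E[\tau^2]$}{the difference of moments}}\label{sec:calculation}

Let $\gamma$ be the angle at $d$ of the flat triangle $abd$ in $\R^3$, and let $t$ be the distance from the center of the sphere to the plane of that triangle. Writing $\|\cdot\|$ for length in $\R^3$, set
\[
\ell=\log\frac{\|e-a\|}{\|e-b\|}.
\]
We will use Archimedes' theorem that the height of a uniform point of $\Sph$, along any fixed axis, is uniform on $[-1,1]$. In particular, for fixed $e$, the quantity $\frac14\|e-a\|^2=\frac12(1-e\cdot a)$ is uniform on $[0,1]$.

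\begin{lem}\label{lem:mean}
For any fixed distinct $a,b,d\in\Sph$,
\[
\tau^2=t^2\gamma^2\qquad\text{and}\qquad \E_e[\theta^2]=\gamma^2+\E_e[\ell^2].
\]
\end{lem}

\begin{proof}
Rotate the sphere so that the circle $\Gamma$ through $a,b,d$ is horizontal at height $t$. Then $|a|=|b|$ in the complex coordinate, so the chordal distance formula $\|e-a\|=2|e-a|/\sqrt{(1+|e|^2)(1+|a|^2)}$ gives $\ell=\log\big|\frac{a-e}{b-e}\big|$. Therefore
\[
F(e)=\ell+i\,\theta(a,b;d,e)
\]
differs by a real constant from the principal logarithm of the cross-ratio in~\eqref{eq:def}. Off $\Gamma$ the cross-ratio is finite and not real, so $F$ is holomorphic on both open caps bounded by $\Gamma$. It is square integrable, because $\theta$ is bounded and $\ell$ has only logarithmic singularities.

At both poles of the sphere, $\ell=0$. At the north pole, $\theta=\Arg\frac{b-d}{a-d}=\pm\gamma$, since stereographic projection acts on a horizontal circle as a similarity. Exchanging $a$ and $b$ if necessary, we have $F(\infty)=i\gamma$. Inversion in $\Gamma$ fixes $a,b,d$ and exchanges the poles, so $F(0)=-i\gamma$.

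By the mean value property on circles of latitude, the averages of $F$ and $F^2$ over either cap equal their values at its pole. The northern and southern caps have probabilities $\frac{1-t}{2}$ and $\frac{1+t}{2}$, so
\[
\E_e[F]=-it\gamma\qquad\text{and}\qquad\E_e[F^2]=-\gamma^2.
\]
Take the imaginary part of the first equation and the real part of the second.
\end{proof}

\begin{lem}[cf.~\cite{AEN}]\label{lem:shape}
For independent uniform $a,b,d$, the variables $t$ and $\gamma$ are independent, and $\E[t^2]=\frac15$.
\end{lem}

\begin{proof}
Let $u$ and $v$ be the unit vectors in $\R^3$ pointing from $a$ and from $b$ toward $d$. Given $d$, the square of $d\cdot u=\frac12\|d-a\|$ is uniform on $[0,1]$, so $d\cdot u$ has density $2x$ on $[0,1]$. By Archimedes' theorem and symmetry about the axis $d$, the density of $u$ relative to the uniform distribution is $4(d\cdot u)_+$, where $x_+=\max(x,0)$. So $(d,u,v)$ has density $16(d\cdot u)_+(d\cdot v)_+$ on $(\Sph)^3$.

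Now condition on $u$ and $v$. They determine $\gamma$ and a unit normal $n$ to the triangle. Write $d=hn+\sqrt{1-h^2}\,\xi$ with $\xi$ a unit vector orthogonal to $n$, so that $t=|h|$. In these coordinates the uniform measure is proportional to $dh\,d\xi$, and the density is $16(1-h^2)(\xi\cdot u)_+(\xi\cdot v)_+$. Whatever $u$ and $v$ are, $h$ therefore has density $\frac34(1-h^2)$ on $[-1,1]$, whose second moment is $\frac15$.
\end{proof}

\subsection{Proving the theorems}

Given $e$, the variables $-\log\frac14\|e-a\|^2$ and $-\log\frac14\|e-b\|^2$ are independent standard exponentials, each of variance $1$. Their difference is $-2\ell$, so $\E[\ell^2]=\frac12$. Lemmas~\ref{lem:mean} and~\ref{lem:shape} now give
\[
\E[\theta^2]=\E[\gamma^2]+\frac12\qquad\text{and}\qquad 5\,\E[\tau^2]=\E[\gamma^2].
\]
Subtracting proves Theorem~\ref{thm:moments}. By Lemma~\ref{lem:reduction}, $8\pi^2p=\frac12$, that is,
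\[
p=\frac{1}{16\pi^2}.
\]
Propositions~\ref{prop:irregular} and~\ref{prop:regular} show that no other nontrivial knot occurs, which completes the proof of Theorem~\ref{thm:main}.

For Corollary~\ref{cor:hull}, note that a chord $ij$ fails to be an edge of the convex hull exactly when it meets the hull of the other four points, that is, when $ij$ labels a sector of $V$. In a regular configuration these three chords have no common endpoints, so the hull has the type of the regular octahedron. In an irregular configuration the three labels of size $2$ occur in succession, within less than a half-turn. The chords then form a path on four vertices, and the hull has vertex degrees $(3,3,4,4,5,5)$. The first probability in the corollary is thus $q=60p=\frac{15}{4\pi^2}$.

The rest is Pahl's observation~\cite{Pahl}. Stereographic projection from $x_6$ sends the other five points to independent points with the stated density, and the vertices of their hull correspond to the edges at $x_6$. Hence $p_3=p_5=\frac{1-q}{3}$ and $p_4=\frac{1+2q}{3}$.

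\section{Discussion}

The quantity computed by integration in~\cite{GPS} is $r=\frac1{30}-\frac1{8\pi^2}$, and its rational part disappears on passing to $p$. Our proof accounts for this: $s-3r$ is precisely the combination of $s$ and $r$ from which $\E[\gamma^2]$ drops out.

Although we did not need the individual moments, they can now be recovered from $4\pi^2r=3\,\E[\tau^2]$:
\[
\E[\gamma^2]=\frac{2\pi^2}{9}-\frac56,\qquad \E[\theta^2]=\frac{2\pi^2}{9}-\frac13.
\]
The second is the mean squared dihedral angle of a random ideal hyperbolic tetrahedron. The full distribution of the cross-ratio is more complicated; Marshall and Martin~\cite{MM} recently expressed its density through the Bloch--Wigner dilogarithm.

Equation~\eqref{eq:count} uses only that the points are exchangeable and almost surely in general and convex position. It therefore holds on other strictly convex surfaces, and it would be interesting to know on which of them $s-3r$ can be evaluated.

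\begin{thebibliography}{99}

\bibitem{AEN}
A.~Akopyan, H.~Edelsbrunner, and A.~Nikitenko, The beauty of random polytopes inscribed in the 2-sphere, \emph{Exp. Math.} 34 (2025), 327--341.

\bibitem{BM}
I.~I. Bogdanov and A.~D. Matushkin, Algebraic proofs of linear versions of the Conway--Gordon--Sachs theorem and the van Kampen--Flores theorem (in Russian), arXiv:1508.03185, 2015.

\bibitem{BF}
R.~Bowen and S.~Fisk, Generation of triangulations of the sphere, \emph{Math. Comp.} 21 (1967), 250--252.

\bibitem{Calvo}
J.~A. Calvo, The embedding space of hexagonal knots, \emph{Topology Appl.} 112 (2001), 137--174.

\bibitem{EZ}
C.~Even-Zohar, Models of random knots, \emph{J. Appl. Comput. Topol.} 1 (2017), 263--296.

\bibitem{GPS}
J.~Geisz, C.~Peterson, and C.~Shonkwiler, Trefoil probabilities and polyhedra, arXiv:2609.24860, 2026.

\bibitem{HJ}
Y.~Huh and C.~B. Jeon, Knots and links in linear embeddings of $K_6$, \emph{J. Korean Math. Soc.} 44 (2007), 661--671.

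\bibitem{MM}
T.~Marshall and G.~Martin, Random complex cross ratios, arXiv:2611.07670, 2026.

\bibitem{Pahl}
F.~Pahl, answer on Mathematics Stack Exchange, 2024, as reported in~\cite[Section~3]{GPS}.

\bibitem{RA}
J.~L. Ram\'irez Alfons\'in, Spatial graphs and oriented matroids: the trefoil, \emph{Discrete Comput. Geom.} 22 (1999), 149--158.

\bibitem{Ziegler}
G.~M. Ziegler, \emph{Lectures on Polytopes}, Graduate Texts in Mathematics 152, Springer, 1995.

\end{thebibliography}

\end{document}
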